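\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\textup{D}}
\newcommand{\dx}{\,\textup{d}x}
\newcommand{\loc}{\textup{loc}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of unique continuation\\ for differential inclusions}}
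\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma\subset\R^{n\times n}$ satisfy a rigidity estimate. De Philippis, Guerra and Tione showed that a Sobolev map with gradient in the quasiconformal envelope of $\Gamma$ is affine as soon as its gradient belongs to $\Gamma$ on a set of positive measure. We give a short analytic proof, which takes place at a single density point of that set. The only result on quasiregular maps that we quote is the higher integrability of the gradient. In particular, we do not need Reshetnyak's theorem, degree theory, multiplicity bounds or Muckenhoupt weights. The same estimates give the quantitative form of the theorem, with no compactness argument.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ and $K\geq 1$, and let $\Omega\subset\R^n$ be a domain, that is, a connected open set. Following \cite{FS,KS}, the \emph{$K$-quasiconformal envelope} of a nonempty set $\Gamma\subset\R^{n\times n}$ is
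\[
\mathcal E_\Gamma\equiv\{X\in\R^{n\times n}: |A-X|^n\leq K\det(A-X)\text{ for every }A\in\Gamma\},
\]
with $|\cdot|$ the operator norm. We are interested in maps $u\in W^{1,n}_\loc(\Omega,\R^n)$ such that
\begin{equation}\label{eq:inc}
\D u\in\mathcal E_\Gamma\quad\text{a.e.\ in }\Omega.
\end{equation}
For such a map, $x\mapsto Ax-u(x)$ is $K$-quasiregular whenever $A\in\Gamma$.

\subsection{Main results}

The hypothesis on $\Gamma$ is the one introduced in \cite{DGT}.

\begin{definition}
The set $\Gamma$ satisfies a \emph{rigidity estimate} if, for some $C_\Gamma>0$, the inequality
\begin{equation}\label{eq:rig}
\inf_{A\in\Gamma}\int_{\frac12B}|\D\varphi-A|^n\dx\leq C_\Gamma\int_B\dist(\D\varphi,\Gamma)^n\dx
\end{equation}
holds for every ball $B\subset\R^n$ and every $\varphi\in W^{1,n}(B,\R^n)$.
\end{definition}

Examples include $\textup{SO}(2)$ \cite{FJM} and smooth closed elliptic curves in $\R^{2\times2}$ \cite{LLP1}. The compact $C^1$ submanifolds admitting estimates of this type are characterized in \cite{Borken}.

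Our purpose is to give a simpler proof of the following theorem of De Philippis, Guerra and Tione \cite[Theorem 1.3]{DGT}.

\begin{theorem}\label{thm:main}
Assume that $\Gamma$ satisfies a rigidity estimate and that $u\in W^{1,n}_\loc(\Omega,\R^n)$ solves \eqref{eq:inc}. If $\dist(\D u,\Gamma)$ vanishes on a set of positive measure, then it vanishes a.e.\ in $\Omega$ and $u$ is affine.
\end{theorem}

With a little more work we also recover its quantitative form \cite[Theorem 1.4]{DGT}.

\begin{theorem}\label{thm:quant}
Assume that $\Gamma$ satisfies a rigidity estimate, and let $\Omega'\Subset\Omega$ be open and $M>0$. There are $\eps,C>0$, depending only on $n,K,C_\Gamma,M,\Omega'$ and $\Omega$, such that every solution $u\in W^{1,n}(\Omega,\R^n)$ of \eqref{eq:inc} with
\begin{equation}\label{eq:M}
\int_{\Omega'}\dist(\D u,\Gamma)^n\dx\geq M^{-1}\qquad\text{and}\qquad\int_\Omega|\D u|^n\dx\leq M
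\end{equation}
satisfies $\int_{\Omega'}\dist(\D u,\Gamma)^{-\eps}\dx\leq C$.
\end{theorem}

We refer to \cite{DGT} for applications to nonlinear Beltrami equations and to the Monge--Amp\`ere equation, and to \cite{LLP2} for an application to non-elliptic curves.

\subsection{The argument and earlier work}

In \cite{DGT}, Theorem \ref{thm:main} is deduced from a reverse H\"older inequality for $\dist(\D u,\Gamma)$ with the same ball on both sides. That inequality comes from Martio's estimate \cite{Martio} and a doubling property, both applied to $Ax-u$. Their constants depend on the multiplicity of this map, which is locally finite by Reshetnyak's theorem on openness and discreteness \cite{Reshetnyak}. As $A$ changes with the ball, the multiplicity has to be bounded uniformly in $A$. Such a bound is obtained in \cite[Proposition 4.1]{DGT} by compactness and degree theory.

We work instead at one density point $x_0$ of the set $\{\dist(\D u,\Gamma)=0\}$, and we consider the \emph{excess}
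\[
E(r)\equiv\inf_{A\in\Gamma}\Big(\fint_{B_r(x_0)}|\D u-A|^n\dx\Big)^{1/n}.
\]
The rigidity estimate and higher integrability give $E(r)\leq o(1)E(4r)$ in one line. Hence there is a \emph{single} $A\in\Gamma$ for which $Ax-u$ is constant to infinite order at $x_0$. It only remains to know that a nonzero quasiregular map has no zero of infinite order, and no uniformity in $A$ is required.

This last fact is classical, and it is usually derived from openness and discreteness, see \cite[Chapter III]{Rickman}. Quoting it would reduce the proof to the half page of Section \ref{sec:proof}, but would leave Reshetnyak's theorem in the background. We therefore prove it directly, by using one integration by parts formula twice and Trudinger's inequality twice.

Several of the ideas have precedents. Passing from a density point to a zero of infinite order is how Bojarski and Iwaniec \cite[pp.~299--300]{BI} show that a nonconstant quasiregular map has positive Jacobian a.e., which is the case $\Gamma=\{0\}$. The closest earlier argument is that of J\"a\"askel\"ainen \cite{Jaa}, who followed this scheme for the reduced Beltrami equation, where $n=2$ and $\Gamma=\R\,\textup{Id}$. He obtains the decay of the distance from an adjoint equation, constructs the affine map with the Cauchy and Beurling transforms, and concludes by Sto\"ilow factorization. Our observation is that, if one iterates on the excess rather than on the distance, then \eqref{eq:rig} gives both the decay and the affine map, for every $\Gamma$ and $n$. The logarithmic test functions of Section \ref{sec:zeros} are familiar from the theory of supersolutions \cite{Lindqvist} and from the analytic approaches to Reshetnyak's theorem of Manfredi--Villamor \cite{MV} and Onninen--Zhong \cite{OZ}.

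For Theorem \ref{thm:quant} we keep the strategy of \cite{DGT}, in which doubling and rigidity yield a reverse H\"older inequality. The difference is that the uniform doubling now follows directly from the estimates of Section \ref{sec:zeros}.

\subsection*{Outline}
Section \ref{sec:prelim} states the two inequalities that we quote and proves the integration by parts formula. Theorem \ref{thm:main} is proved in Section \ref{sec:qual}. Section \ref{sec:quant}, which is not needed for it, contains the proof of Theorem \ref{thm:quant}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $|S|$ for the Lebesgue measure of $S$, and $g_S=\fint_Sg\dx$ for the mean of $g$ on $S$. If $B$ is a ball or a cube, $\lambda B$ is its concentric dilate by the factor $\lambda$. The notation $U\Subset\Omega$ means that $\overline U$ is a compact subset of $\Omega$. The constants $C,c>0$ may change from line to line.

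Passing to the closure of $\Gamma$ affects neither $\mathcal E_\Gamma$, nor $\dist(\cdot,\Gamma)$, nor \eqref{eq:rig}. We therefore assume that $\Gamma$ is closed, so that the infima over $\Gamma$ above are attained.

\subsection{Quasiregular mappings}

A map $f\in W^{1,n}_\loc(\Omega,\R^n)$ is \emph{$K$-quasiregular} if $|\D f|^n\leq K\det\D f$ a.e. We use the following theorem of Meyers and Elcrat \cite{ME}, see also \cite[Section 5]{BI}. It is a consequence of the Caccioppoli and Sobolev--Poincar\'e inequalities and of Gehring's lemma, and it involves no topological property of $f$.

\begin{theorem}[Higher integrability]
There is $p=p(n,K)>n$ such that every $K$-quasiregular map $f$ belongs to $W^{1,p}_\loc(\Omega,\R^n)$ and satisfies, for all balls with $2B\Subset\Omega$,
\begin{equation}\label{eq:high}
\Big(\fint_B|\D f|^p\dx\Big)^{1/p}\leq C(n,K)\Big(\fint_{2B}|\D f|^n\dx\Big)^{1/n}.
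\end{equation}
\end{theorem}

By Morrey's inequality, $f$ has a continuous representative, which we always use, and
\begin{equation}\label{eq:osc}
\osc_Bf\leq C(n,K)\|\D f\|_{L^n(2B)}.
\end{equation}

Given such a map, we set
\[
v\equiv-\log|f|,\qquad h\equiv\frac{|\D f|}{|f|},
\]
with $v=+\infty$ and $h=0$ where $f=0$. Integrands containing $h$ are understood to vanish on this set. Note that $|\nabla v|\leq h$ a.e.\ in $\{f\neq0\}$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $f$ be $K$-quasiregular. Let $\rho\geq0$ be continuous on an open interval $I\subset\R$ and zero outside $I$, and put $\psi(t)\equiv\int_t^\infty\rho$. Then, for $0\leq\eta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:ibp}
\int_\Omega\eta\,\rho(v)\,h^n\dx\leq K\int_\Omega\psi(v)\,h^{n-1}|\nabla\eta|\dx.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\rho$ has compact support in $I$. Then the field $V(y)\equiv\psi(-\log|y|)\,|y|^{-n}y$ vanishes near the origin and is $C^1$ on $\R^n$. Since $|y|^{-n}y$ is divergence-free away from the origin, $\dv V(y)=\rho(-\log|y|)\,|y|^{-n}$.

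For smooth $f$, Piola's identity gives $\dv\big(\adj(\D f)V(f)\big)=(\dv V)(f)\det\D f$, where $\adj$ denotes the adjugate matrix. Thus
\[
\int_\Omega\eta\,(\dv V)(f)\det\D f\dx=-\int_\Omega\nabla\eta\cdot\adj(\D f)V(f)\dx.
\]
By mollification, this holds for every continuous $f\in W^{1,n}_\loc$. To conclude, use $|\D f|^n\leq K\det\D f$ on the left and $|\adj\D f|\leq|\D f|^{n-1}$ on the right.
\end{proof}

\subsection{Trudinger's inequality}

The second result that we quote is the borderline Sobolev embedding \cite{Trudinger}, combined with Poincar\'e's inequality.

\begin{theorem}[Trudinger]
Let $G\subset\R^n$ be a bounded smooth domain. There are $c,C>0$ such that, if $T>0$ and $g\in W^{1,n}(G)$ satisfies $\int_G|\nabla g|^n\dx\leq T$, then
\[
\fint_G\exp\Big(c\,\big(|g-g_G|^n/T\big)^{\frac1{n-1}}\Big)\dx\leq C.
\]
By scaling, the constants are the same for all balls.
\end{theorem}

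If $a<b$, then $|g-g_G|\geq(b-a)/2$ on at least one of the sets $\{g\leq a\}$ and $\{g\geq b\}$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:trud}
\min\big\{|G\cap\{g\leq a\}|,\ |G\cap\{g\geq b\}|\big\}\leq C|G|\exp\Big(-c\,\big((b-a)^n/T\big)^{\frac1{n-1}}\Big).
\end{equation}

\section{Unique continuation for the distance function}\label{sec:qual}

\subsection{Zeros of quasiregular maps}\label{sec:zeros}

The goal of this subsection is a direct proof of the following classical fact.

\begin{proposition}[Finite order of vanishing]\label{prop:order}
Let $f$ be $K$-quasiregular in $\Omega$ and let $x_0\in\Omega$. If $\sup_{B_r(x_0)}|f|=O(r^N)$ as $r\to0$ for every $N$, then $f\equiv0$.
\end{proposition}

It follows from the next lemma. The dependence of the constants matters only in Section~\ref{sec:quant}.

\begin{lemma}\label{lem:level}
Let $U\Subset\Omega$ be open and $\delta\in(0,1)$. Let $f$ be $K$-quasiregular in $\Omega$, with
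\[
|f|\leq1\ \text{ in }\Omega\qquad\text{and}\qquad|U\cap\{|f|\geq\delta\}|\geq\delta.
\]
Then $f\neq0$ a.e.\ in $U$. Moreover, there are $\Lambda\geq1$ and $\alpha\in(0,1]$, depending only on $n,K,\delta,U$ and $\Omega$, such that for all $0<s<t$ and all balls $B\subset U$,
\begin{gather}
\int_{U\cap\{s<|f|<t\}}\frac{|\D f|^n}{|f|^n}\dx\leq\Lambda\log\frac ts,\label{eq:strip}\\
\min\big\{|B\cap\{|f|\leq s\}|,\ |B\cap\{|f|\geq t\}|\big\}\leq C(n)\Big(\frac st\Big)^\alpha|B|.\label{eq:level}
\end{gather}
\end{lemma}

\begin{proof}
The conclusions are unchanged if $f$ is multiplied by a positive constant, so we replace $f$ with $f/e$. Then $v\geq1$ in $\Omega$, and $v\leq m\equiv1+\log(1/\delta)$ on a subset of $U$ of measure at least $\delta$. Fix a smooth domain $G$ with $U\Subset G\Subset\Omega$.

\medskip
\noindent\textbf{Step 1: $h$ is bounded in $L^{n-1}(G)$.}
Let $L>m$, and let $0\leq\eta\in C_c^\infty(\Omega)$ be equal to $1$ on $G$. We apply \eqref{eq:ibp} with $\eta^n$ in place of $\eta$ and with $\rho(\tau)=\tau^{-n}$ on $I=(\frac12,L)$. Since $\psi(v)\leq v^{1-n}1_{\{v<L\}}$, we get
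\[
\int_{\{v<L\}}\Big(\frac{\eta h}v\Big)^n\dx\leq nK\int_{\{v<L\}}\Big(\frac{\eta h}v\Big)^{n-1}|\nabla\eta|\dx.
\]
The left-hand side is finite, because $h\leq e^L|\D f|$ on $\{v<L\}$. Using H\"older's inequality and letting $L\to\infty$, we find
\begin{equation}\label{eq:loglog}
\|h/v\|_{L^n(G)}\leq nK\|\nabla\eta\|_{L^n(\Omega)}\leq C.
\end{equation}
Now $g\equiv\log\min\{v,L\}$ is a Lipschitz function of $|f|$, and $|\nabla g|\leq h/v$. Hence \eqref{eq:trud}, with $a=\log m$ and $b=\log L$, gives
\[
\min\big\{\delta,\ |G\cap\{v\geq L\}|\big\}\leq C\exp\Big(-c\,\big(\log(L/m)\big)^{\frac n{n-1}}\Big).
\]
The right-hand side tends to zero faster than any power of $1/L$, so the same is true of $|G\cap\{v\geq L\}|$. In particular, $f\neq0$ a.e.\ in $G$ and $\|v\|_{L^{n(n-1)}(G)}\leq C$. By H\"older's inequality and \eqref{eq:loglog},
\[
\|h\|_{L^{n-1}(G)}\leq\|h/v\|_{L^n(G)}\,\|v\|_{L^{n(n-1)}(G)}\leq C.
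\]

\medskip
\noindent\textbf{Step 2: proof of \eqref{eq:strip} and \eqref{eq:level}.}
Put $a=-\log t$ and $b=-\log s$. We apply \eqref{eq:ibp} with $\rho=1$ on $I=(a,b)$, and with $0\leq\eta\in C_c^\infty(G)$ equal to $1$ on $U$. Since $\psi\leq b-a$, Step 1 gives
\[
\int_{U\cap\{a<v<b\}}h^n\dx\leq K(b-a)\int_Gh^{n-1}|\nabla\eta|\dx\leq\Lambda(b-a),
\]
which is \eqref{eq:strip}. Consequently $g\equiv\max\{a,\min\{v,b\}\}$ satisfies $\int_B|\nabla g|^n\dx\leq\Lambda(b-a)$. With $T=\Lambda(b-a)$, inequality \eqref{eq:trud} on $B$ gives \eqref{eq:level}, for $\alpha=\min\{1,c\Lambda^{-1/(n-1)}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Suppose that $f(x_1)\neq0$ for some $x_1$. After passing to a relatively compact subdomain containing $x_0$ and $x_1$, and multiplying $f$ by a positive constant, we have $|f|\leq1$. Let $U\Subset\Omega$ be an open set containing both points. By continuity, Lemma \ref{lem:level} applies for some $\delta$.

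Fix a ball $B\subset U$ centered at $x_0$. As $f\neq0$ a.e.\ in $B$, there is $t>0$ with $|B\cap\{|f|\geq t\}|>0$. Thus \eqref{eq:level} gives $|B\cap\{|f|\leq s\}|=O(s^\alpha)$ as $s\to0$. By assumption, for small $r$ this set contains $B_r(x_0)$ when $s=C_Nr^N$. Hence $r^n=O(r^{N\alpha})$, which is false for $N>n/\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $w\equiv\dist(\D u,\Gamma)$. After a translation, the origin is a density point of $\{w=0\}$, that is,
\[
\theta(r)\equiv\frac{|B_r\cap\{w>0\}|}{|B_r|}\to0\quad\text{as }r\to0.
\]
For small $r$, choose $A_r\in\Gamma$ attaining the minimum in
\[
E(r)\equiv\min_{A\in\Gamma}\Big(\fint_{B_r}|\D u-A|^n\dx\Big)^{1/n}.
\]
We use in turn the rigidity estimate, H\"older's inequality together with $w\leq|\D u-A_{4r}|$, and \eqref{eq:high} for the $K$-quasiregular map $A_{4r}x-u$:
\[
E(r)\leq C\Big(\fint_{B_{2r}}w^n\dx\Big)^{\frac1n}
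\leq C\theta(2r)^{\frac1n-\frac1p}\Big(\fint_{B_{2r}}|\D u-A_{4r}|^p\dx\Big)^{\frac1p}
\leq C\theta(2r)^{\frac1n-\frac1p}E(4r).
\]
Here $C$ depends only on $n,K$ and $C_\Gamma$. Thus, given $N$, we have $E(r)\leq4^{-N}E(4r)$ for all sufficiently small $r$. Along the radii $r_k\equiv4^{-k}$, it follows that $E(r_k)=O(r_k^N)$ for every $N$.

By the triangle inequality in $L^n(B_{r_{k+1}})$,
\[
|A_{r_{k+1}}-A_{r_k}|\leq E(r_{k+1})+4E(r_k).
\]
Hence $A_{r_k}$ converges to some $A\in\Gamma$, with $|A_{r_k}-A|=O(r_k^N)$, and so
\[
\|\D u-A\|_{L^n(B_{r_k})}=O(r_k^N)\quad\text{for every }N.
\]
The map $f(x)\equiv Ax-u(x)+u(0)$ is $K$-quasiregular and $f(0)=0$. By \eqref{eq:osc}, we have $\sup_{B_r}|f|=O(r^N)$ for every $N$, and Proposition \ref{prop:order} gives $f\equiv0$. Therefore $u$ is affine, with $\D u=A\in\Gamma$ throughout $\Omega$.\qed

\section{The quantitative estimate}\label{sec:quant}

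Let $u$ be as in Theorem \ref{thm:quant}. Enlarging $\Omega'$ and shrinking $\Omega$, we may assume that both are bounded domains. We fix domains $\Omega'\Subset U\Subset G\Subset\Omega$. In this section, constants depend only on the quantities listed in the theorem.

We need two further standard facts on a $K$-quasiregular map $f$. The first is Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|\eta\,\D f\|_{L^n}\leq K\big\||f|\,|\nabla\eta|\big\|_{L^n},\qquad 0\leq\eta\in C_c^\infty(\Omega).
\end{equation}
It follows from \eqref{eq:ibp}, with $\rho(\tau)=e^{-n\tau}$ on $\R$ and $\eta^n$ in place of $\eta$, since $\D f=0$ a.e.\ on $\{f=0\}$. The second is that the exponent on the right of \eqref{eq:high} can be lowered, as in any weak reverse H\"older inequality \cite[Theorem 2]{IN}: for all $q>0$ and all balls with $2B\Subset\Omega$,
\begin{equation}\label{eq:highq}
\Big(\fint_B|\D f|^p\dx\Big)^{1/p}\leq C(n,K,q)\Big(\fint_{2B}|\D f|^q\dx\Big)^{1/q}.
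\end{equation}

\subsection{A uniform doubling inequality}

\begin{proposition}\label{prop:doub}
Let $\sigma\equiv6\sqrt n$. For every $A\in\Gamma$ and every ball $B$ with $2\sigma B\subset U$,
\[
\Big(\fint_{\sigma B}|\D u-A|^p\dx\Big)^{1/p}\leq C\Big(\fint_B|\D u-A|^n\dx\Big)^{1/n}.
\]
\end{proposition}

\begin{proof}
Let $f(x)\equiv Ax-u(x)-y$, where $y\in\R^n$ is chosen so that $f_B=0$.

\medskip
\noindent\textbf{Step 1: Lemma \ref{lem:level} applies uniformly.}
Put $\lambda\equiv\|\D f\|_{L^n(\Omega')}$. By \eqref{eq:M}, we have $\lambda\geq M^{-1/n}$ and $|A|\,|\Omega'|^{1/n}\leq\lambda+M^{1/n}\leq C\lambda$. Therefore
\[
\|\D f\|_{L^n(\Omega)}\leq|A|\,|\Omega|^{1/n}+M^{1/n}\leq C\lambda.
\]
Covering the connected set $\overline G$ by finitely many balls and using \eqref{eq:osc} and $f_B=0$, we get $|f|\leq C_0\lambda$ in $G$. On the other hand, \eqref{eq:cacc} gives $\lambda\leq C\|f\|_{L^n(U)}$. So $\tilde f\equiv f/(C_0\lambda)$ satisfies $|\tilde f|\leq1$ in $G$ and, for every $\delta\in(0,1)$,
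\[
c\leq\int_U|\tilde f|^n\dx\leq\delta^n|U|+|U\cap\{|\tilde f|\geq\delta\}|.
\]
Thus Lemma \ref{lem:level} applies to $\tilde f$ on the domain $G$, with $\delta$ independent of $u$, $A$ and $B$. Hence $f\neq0$ a.e.\ in $U$, and $f$ satisfies \eqref{eq:strip} and \eqref{eq:level} with uniform constants.

\medskip
\noindent\textbf{Step 2: conclusion.}
Since $f_B=0$ and $f\neq0$ a.e., $f$ is not constant on $B$. The claim, \eqref{eq:strip} and \eqref{eq:level} are invariant under translations and dilations of the domain and under dilations of the target. We may therefore assume that $B=B_1$ and $\fint_B|\D f|^n\dx=1$. Write $B'\equiv2\sigma B$.

By the inequalities of Poincar\'e and Chebyshev, $|f|\leq s_0(n)$ on at least half of $B$. Applying \eqref{eq:level} on $B'$ with $s=s_0$, we find
\[
|B'\cap\{|f|\geq t\}|\leq Ct^{-\alpha}
\]
for large $t$, and so for all $t\geq1$ after enlarging $C$. Next, we apply \eqref{eq:strip} on the sets $\{e^{-k-2}t<|f|<e^{-k}t\}$, $k\geq0$, and obtain
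\[
\int_{B'\cap\{|f|<t\}}|\D f|^n\dx\leq\sum_{k\geq0}2\Lambda(e^{-k}t)^n\leq4\Lambda t^n.
\]
Together, the last two estimates give
\[
|B'\cap\{|\D f|>t^2\}|\leq Ct^{-\alpha}+4\Lambda t^{-n}\leq Ct^{-\alpha}\qquad\text{for all }t\geq1.
\]
Hence $\int_{B'}|\D f|^{\alpha/4}\dx\leq C$, and the claim follows from \eqref{eq:highq} with $q=\alpha/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}

Let $W\equiv\dist(\D u,\Gamma)^n$. Fix a grid of closed cubes of side $\ell_0\equiv\dist(\Omega',\partial U)/(5\sqrt n)$, and let $\mathcal Q$ be the finite family of those that meet $\Omega'$.

Let $Q$ be a cube of side $\ell$ contained in a cube of $\mathcal Q$, and let $B$ be the concentric ball of radius $\ell/4$. Then $2B\subset Q$, $3Q\subset\overline{\sigma B}$ and $2\sigma B\subset U$. Choose $A\in\Gamma$ attaining the infimum in \eqref{eq:rig} for $u$ on the ball $2B$. By Proposition \ref{prop:doub},
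\begin{equation}\label{eq:RH}
\Big(\fint_{3Q}W^{p/n}\dx\Big)^{n/p}\leq C\Big(\fint_{\sigma B}|\D u-A|^p\dx\Big)^{n/p}\leq C\fint_B|\D u-A|^n\dx\leq CW_Q.
\end{equation}
By H\"older's inequality, \eqref{eq:RH} provides $C_1\geq1$ and $\beta\in(0,1)$ such that
\begin{gather}
W_{Q'}\leq C_1W_Q\quad\text{for every cube }Q'\subset3Q\text{ with }|Q'|\geq|Q|,\label{eq:neigh}\\
|S|\geq\beta|Q|\quad\text{for every measurable }S\subset Q\text{ with }\int_SW\dx\geq\frac12\int_QW\dx>0.\label{eq:mass}
\end{gather}
By \eqref{eq:M}, some cube of $\mathcal Q$ has mean $W_Q\geq c$. As $\Omega'$ is connected, any two cubes of $\mathcal Q$ are joined by a chain of touching cubes of $\mathcal Q$. So \eqref{eq:neigh} yields a constant $t_0>0$ such that $W_{Q_0}\geq t_0$ for every $Q_0\in\mathcal Q$.

We finish with a standard stopping time argument, in the spirit of \cite{CF}. Fix $Q_0\in\mathcal Q$ and set $\kappa\equiv1/(2C_1)$. For $0<t\leq t_0$, let $S_t$ be the union of the maximal dyadic subcubes $Q$ of $Q_0$ with $W_Q<t$. Then $S_{\kappa t}\subset S_t$, and by Lebesgue's differentiation theorem $S_t$ contains almost every point of $Q_0\cap\{W<t\}$.

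Let $Q$ be one of the maximal cubes of $S_t$. It is different from $Q_0$, and its dyadic parent has mean at least $t$. Thus $W_Q\geq t/C_1$ by \eqref{eq:neigh}. Up to a null set, $Q\cap S_{\kappa t}$ is a union of non-overlapping cubes on which $W$ has mean less than $\kappa t$, so
\[
\int_{Q\cap S_{\kappa t}}W\dx\leq\kappa t|Q|\leq\frac12\int_QW\dx.
\]
By \eqref{eq:mass}, $|Q\setminus S_{\kappa t}|\geq\beta|Q|$. Summing over $Q$ gives $|S_{\kappa t}|\leq(1-\beta)|S_t|$, and by iteration
\[
|Q_0\cap\{W<\kappa^kt_0\}|\leq(1-\beta)^k|Q_0|\qquad\text{for all }k\geq0.
\]
If $\eps>0$ is so small that $\kappa^{-\eps/n}(1-\beta)<1$, it follows that $\int_{Q_0}W^{-\eps/n}\dx\leq C$. Summing over $Q_0\in\mathcal Q$ completes the proof.\qed

\end{document}
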